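\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Exact rate of divergence]
{The Exact Rate of Divergence of Deformation Quantization of K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every smooth K\"ahler metric which is not real-analytic, we determine the
growth of the Feynman graph expansion of its deformation quantization,
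including the exponential constant.
\end{abstract}
\maketitle

\section{Introduction}

Berezin \cite{Ber} defined a product of functions on a K\"ahler manifold by an
integral involving the Bergman kernel, and established the correspondence
principle under strong assumptions on the metric. Karabegov \cite{Kar}
constructed formal products with separation of variables for all K\"ahler
metrics. Reshetikhin and Takhtajan \cite{RT} then showed that the Laplace
expansion of Berezin's integral makes sense for every smooth metric. It gives
an associative product $\bullet$, written as a sum over Feynman graphs, and a
normalized product $\star$, obtained by twisting with the unit
$e_\hbar=\sum\hbar^ke_k$ of $\bullet$. The $e_k$ are the coefficients of the
expansion of the Bergman kernel on the diagonal (see \cite{KS}). Later,
Gammelgaard \cite{Gam} expressed all products with separation of variables
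through acyclic graphs, and Hao Xu \cite{Xu1,Xu2} expressed $e_\hbar$ and
$\star$ through strongly connected ones.

The size of these series was studied mostly on the example of $e_\hbar$. For
real-analytic metrics, Hezari, Lu and Xu \cite{HLX} proved that
$|e_k|\le C^kk!^2$. The bound $C^kk!$ is due to Rouby, Sj\"ostrand and
V\~u Ng\d{o}c \cite{RSV} and to Deleporte \cite{Del}, who also treated the
product of Toeplitz operators; see \cite{Cha,HX,DHS} for other proofs. For
metrics of Gevrey class $\gamma>1$, Xiong and Xu \cite{XX}, improving
\cite{HXu}, obtained $C^kk!^{2\gamma-1}$, and showed by a radial example that
the exponent cannot be lowered for the whole class. In these results the
constant $C$ is not identified, and no lower bound is given for a general
metric. An inverse problem of a different kind was solved by Christ
\cite{Chr} for potentials depending only on $\operatorname{Re}z$: exponential
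decay of the Bergman kernel off the diagonal implies analyticity.

In this paper we show that $k!\,e_k$ grows exactly as fast as the derivatives
of order $2k$ of the metric $H$. Let $M_k$ be any sequence whose ratios
$M_k/M_{k-1}$ increase to infinity, however slowly or rapidly. We prove
(Theorem~\ref{main}) that
\begin{equation}\label{intro}
\sup_K\,\limsup_{k\to\infty}
\Big(\frac{k!\,\|e_k\|_{L^2(K)}}{(2k)!\,M_k}\Big)^{1/2k}
=\sup_K\,\limsup_{k\to\infty}
\Big(\frac{\|D^{2k}H\|_{L^2(K)}}{(2k)!\,M_k}\Big)^{1/2k},
\end{equation}
where $K$ runs over compact sets. The same holds for the sum $1\bullet1$ of
vacuum diagrams. Nothing beyond smoothness is assumed about $H$. As a result,
the formula of \cite{RT} defines an algebra of symbols with a prescribed rate
of growth if and only if this rate is at least the number \eqref{intro}. For
every non-analytic metric on a compact manifold, $M_k$ can be chosen so that
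both sides equal $1$. For real-analytic metrics both sides vanish, and we do
not determine the best constant in the bound $C^kk!$ (see
Remark~\ref{analytic}).

The main difficulty is the lower bound. The part of $k!\,e_k$ which is linear
in the metric is essentially $\Delta^k\tr H$, but the other graphs may be
larger, and one has to exclude cancellations. We invert the expansion, which
leaves only acyclic graphs, and these are exponentially rare. A finite
difference in $k$ then isolates $\Delta^k\det H$. The return from powers of
$\Delta$ to all derivatives follows the idea of the theorem of iterates
\cite{KN}.

Section 2 recalls the two products and defines the type of a symbol. In
Section 3 we estimate sums over graphs and obtain the upper bound. Section 4
contains the lower bound and the main theorem. An integration by parts used
there is carried out in the Appendix.

\section{Products and symbols}

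\subsection{The formal integral}
Let $\Phi$ be a smooth real function on an open set $U\subset\CC^n$, with
positive definite $H=(\del_i\delb_j\Phi)$. A \emph{symbol} is a series
$f=\sum_{r\ge0}\hbar^rf_r$ with $f_r\in C^\infty(U)$. Following \cite{RT}, put
\begin{equation}\label{bullet}
(f_1\bullet f_2)(z,\bar z)=\int f_1(z,\bar v)f_2(v,\bar z)\,
e^{\phi/\hbar}\det H(v,\bar v)\,\frac{d^{2n}v}{(\pi\hbar)^n},
\end{equation}
where $\phi=\Phi(z,\bar v)+\Phi(v,\bar z)-\Phi(z,\bar z)-\Phi(v,\bar v)$. All
functions are replaced by Taylor series, and the integral by its Laplace
expansion at $v=z$. By \cite[Sections 3, 4]{RT}, this product is associative,
does not depend on holomorphic coordinates, and has a unit
$e_\hbar=1+O(\hbar)$. The normalized product and the vacuum sum are
\[
f_1\star f_2=e_\hbar^{-1}\big((f_1e_\hbar)\bullet(f_2e_\hbar)\big),
\qquad Z=1\bullet1 .
\]

\subsection{The type of a symbol}
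Affine coordinates centered at $z$ in which $H(z)$ is the identity will be
called \emph{unit coordinates} at $z$. Let $\del^i\delb^jF$ be the tensor of
derivatives with $i$ holomorphic and $j$ antiholomorphic indices. We measure it
at $z$ by the Hilbert--Schmidt norm in unit coordinates, and put
$|D^pF|=\max_{i+j=p}|\del^i\delb^jF|$.

The \emph{components of weight $w$} of a symbol $f$ are the tensors
$r!\,\del^i\delb^jf_r$ with $2r+i+j=w$. Those of the metric are
$\del^{i+1}\delb^{j+1}\Phi$ with $i+j=w$. The functions $|f|_w$ and
$|H|_w=|D^wH|$ are the largest norms of such components.

\begin{definition}
A \emph{weight sequence} is a positive sequence $M_k$ with $M_0=1$ such that
$\mu_k=(M_k/M_{k-1})^{1/2}$ is nondecreasing and tends to infinity. The
\emph{type} of a symbol $f$, or of $f=H$, is
\[
\tau(f)=\sup_{K\Subset U}\,\limsup_{k\to\infty}
\Big(\frac{\|\,|f|_{2k}\|_{L^2(K)}}{(2k)!\,M_k}\Big)^{1/2k}\in[0,\infty].
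\]
The number $\tau_0(f)\le\tau(f)$ is defined in the same way with $k!\,|f_k|$ in
place of $|f|_{2k}$, so it involves no derivatives.
\end{definition}

We fix a weight sequence from now on.

\section{Feynman graphs and the upper bound}

\subsection{Sums over graphs}
Fix $z$, take unit coordinates $y$ at $z$, and pass to Taylor series. The
holomorphic and antiholomorphic terms of $\Phi$ do not affect $\phi$, so we
drop them and write $\Phi=|y|^2+\psi$. Give $y,\bar y$ weight $1$ and $\hbar$
weight $2$. We use series in $y,\bar y,\hbar^{\pm1}$ with terms of nonnegative
weight, finitely many of each weight. They form an algebra under the Wick
product $u*v=\sum_I\hbar^{|I|}\delb^Iu\,\del^Iv/I!$. Put
\[
\Delta=\sum\del_i\delb_i,\qquad g=\det H,\qquad E=e^{\psi/\hbar},\qquad
G=e^{\hbar\Delta}(gE^{-1}).
\]

\begin{lemma}\label{wick}
We have $(f_1\bullet f_2)E=(f_1E)*G*(f_2E)$. In particular,
\[
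ZE=E*G*E,\qquad (e_\hbar E)*G=1 .
\]
\end{lemma}

\begin{proof}
At the point $y$, substitute $v=y+x$ in \eqref{bullet}. Then
\[
\phi=-|x|^2+\psi(y,\bar v)+\psi(v,\bar y)-\psi(y,\bar y)-\psi(v,\bar v).
\]
Expanding in $y$ amounts to treating all terms with $\psi$ as a perturbation of
$e^{-|x|^2/\hbar}$. So $(f_1\bullet f_2)E$ is the Gaussian average of
$(f_1E)(y,\bar v)\,(gE^{-1})(v,\bar v)\,(f_2E)(v,\bar y)$, and the first
formula is Wick's theorem. The last one follows from $e_\hbar\bullet1=1$, since
$E$ is invertible for $*$.
\end{proof}

A \emph{vertex} is a term $\hbar^rP$ of weight $w=2r+p\ge1$, where $P$ is a
homogeneous polynomial of degree $p$. It has $p$ labelled half-edges. As in
\cite{RT}, the terms of $-\psi/\hbar$ are \emph{solid} vertices and the terms
of $\log g$ are \emph{hollow} ones. The terms of a given symbol will be called
\emph{marked} vertices. A \emph{graph} $\Gamma$ on a list of vertices is a set
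of disjoint ordered pairs of half-edges, called edges. The other half-edges are
\emph{legs}.

To obtain the amplitude $P_\Gamma$, place at each vertex the tensor of $p$-th
derivatives of $\hbar^rP/p!$. Along each edge, contract an antiholomorphic index
at the tail with a holomorphic index at the head, and multiply by $\hbar$.
Contract the legs with $(y,\bar y)$. Thus $e^{\hbar\Delta}$ sums over all graphs,
while $*$ adds edges going from the left factor to the right one.

\begin{definition}
An \emph{admissible sum} is a series
\[
\sum_{j\ge1}\frac1{j!}\sum_{\text{lists of $j$ vertices}}\ \sum_\Gamma
c(\Gamma)P_\Gamma,\qquad |c(\Gamma)|\le4^j,
\]
in which no marked vertex carries a loop. At most two marked symbols are used.
\end{definition}

The two inversion formulas in the next proof are versions of those in
\cite{Xu1} and \cite{Gam}.

\begin{lemma}\label{graphs}
Let $u$ be $Z$ or $e_\hbar$, and let $\lambda=\log u$.
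\begin{itemize}
\item[(i)] The series $u-1$, $e_\hbar^{-1}-1$ and $\lambda$ are admissible sums
without marked vertices. For $k\ge1$, the part of $k!\,\lambda_k(0)$ which is
linear in $\psi$ is $\pm\frac k{k+1}\Delta^{k+1}\psi(0)$.
\item[(ii)] The series $G-1$ is an admissible sum over acyclic graphs whose
vertices are solid or are terms of $\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S$ be the sum over strongly connected graphs with solid and hollow
vertices, single vertices included. In $G*\exp(-S)$ a graph has the coefficient
$\sum(-1)^{|T|}$, where $T$ runs over the sets of its strong components without
outgoing edges. This vanishes for a nonempty graph. Hence
$e_\hbar=E^{-1}\exp(-S)$.

In $Z=E^{-1}(E*G*E)$ each vertex belongs to one of four factors. The resulting
coefficient is multiplicative over connected components, so $\log Z$ is the sum
over connected graphs. In both cases the graphs with one vertex contribute
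\[
\pm\Big(\frac{\Delta^k\log g}{k!}-\frac{\Delta^{k+1}\psi}{(k+1)!}\Big)
\]
to $\lambda_k$. The linear part of $\log g$ is $\Delta\psi$. This proves (i).

If $Y$ is a sum of vertices, the $*$-inverse of $\exp Y$ is the sum over acyclic
graphs with the sign $(-1)^j$. This follows from the same cancellation, with
$T$ running over sets of sinks. Now (ii) follows from Lemma~\ref{wick}, because
$uE=\exp(\lambda+\psi/\hbar)$ and a Wick product of acyclic sums is acyclic.
\end{proof}

\subsection{Counting graphs}
Expand $\log g=\tr\log H$ in powers of $H-I$. Every amplitude becomes a sum of
products of components of $H$ and of the marked symbols. For an admissible sum
$u$, let $u^{(J)}$ be the part with $J$ such factors. In $|u^{(J)}|_W$ only
nonnegative powers of $\hbar$ are taken into account.

\begin{lemma}\label{count}
Suppose that at $z$ we have $|f|_w\le w!\,x_w$ for $f=H$ and for the marked
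symbols. Then, with $C$ depending only on $n$,
\begin{equation}\label{eqcount}
|u^{(J)}|_W\le W!\,(CW/J)^{CJ}\sum_{w_1+\dots+w_J=W}x_{w_1}\cdots x_{w_J}.
\end{equation}
Suppose further that all graphs are acyclic, and that the marked vertices which
occur satisfy $r!\,|D^pf_r|\le2^{p/4}\kappa^rw!\,x_w$ instead, where
$2^{-1/2}\le\kappa<1$. Then for $2k+p'=W$ the number $k!\,|D^{p'}u^{(J)}_k|$ is
at most $2^{p'}\kappa^k$ times the right side of \eqref{eqcount}.
\end{lemma}

\begin{proof}
A contraction of two different tensors has norm at most the product of their
norms. A trace over $l$ pairs of symmetric indices is a trace on $S^l\CC^n$, so
it increases the norm by a factor at most $(l+1)^n$. Thus a graph with $p'$
legs satisfies
\[
|D^{p'}P_\Gamma|\le p'!\prod_v(p_v+1)^n\,|D^{p_v}P_v|/p_v! .
\]
For a solid vertex of weight $w$ we have $|D^pP|/p!\le x_w$. For a hollow one,
the Leibniz rule bounds it by $\sqrt n\sum x_{w_1}\cdots x_{w_l}$, summed over
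the compositions of $w$. For a marked one it is at most $x_w\,w!/(r!\,p!)$. Here
$w!/(r!\,p!)$ is the number of ways to attach $r$ oriented loops to $w$
half-edges. We therefore replace a marked vertex by a vertex with $w$
half-edges and $r$ loops. No information is lost, since it had no loops before.

Fix the kinds and weights of $j$ vertices, $j'$ of them solid. There are now
$W+2j'$ half-edges and $k+j'$ edges. The number of graphs, multiplied by
$p'!/j!$, is at most
\[
\frac{(W+2j')!}{j!\,(k+j')!}\le\frac{W!}{k!}\,\frac{(3W)^{2j}}{j!^2}.
\]
Also $\prod(p_v+1)\le(4W/j)^j$. The $J\ge j$ factors can be grouped into
vertices in at most $C^J$ ways, and $(CW/j)^{Cj}$ increases for $j\le W$. This
proves \eqref{eqcount}.

An acyclic orientation is determined by its out-degrees, since two orientations
with the same out-degrees differ on a union of directed cycles. Consider graphs
with $l$ edges and $R$ added loops. Of the $2^l$ orientations of the edges, at
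most $\prod(p_v+1)$ are acyclic, and this product is absorbed as before. We
gain the factor $2^{-l}\,2^{(2l+p')/4}\kappa^R$. It is at most
$2^{p'}\kappa^k$, because $l+R\ge k$.
\end{proof}

\subsection{Dominated symbols}
Fix concentric balls $B'\Subset B\Subset U$. Let $d(z)$ be the distance to
$\del B$, and let $d_0$ be its value on $\del B'$. For a small $\eps>0$ and a
large $A$, put
\[
a(z)=A\max(1,d_0/d(z)).
\]
We always take $A$ so large that $1/a$ is $\eps$-Lipschitz and $|H|_1\le\eps a$.
Constants $C$ do not depend on $\eps$, on $A$, on the parameters $\Lambda,Q$
below, or on orders of derivatives. The letter $\delta$ denotes any quantity
which tends to $0$ with $\eps$, uniformly in all these parameters. Define
\[
\rho_x(z)=\frac{a(x)^{2n}}{(1+a(x)|z-x|)^{2n+1}},\qquad
\|F\|^2=\sup_{x\in B}\int_B\rho_x|F|^2 .
\]
The Lipschitz condition gives $|\nabla\rho_x|\le Ca\rho_x$. It also shows that
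$\|F\|$ is equivalent to the supremum of the quadratic means of $F$ over the
balls $B(x,1/a(x))$. Let $\|f\|_w$ be the maximum of $\|a^{-w}V\|$ over the
components $V$ of $f$ of weight $w$.

Put $s=n+1$, and let $Q\ge6s$ be even or infinite. A \emph{scale} is a
nondecreasing sequence $\nu_p$, $p\le Q$, with $\nu_{2k-1}=\nu_{2k}$ and
$\nu_p=1$ for $p\le2s$. Write
\[
N_p=\nu_1\cdots\nu_p,\qquad T_p=p!\,N_p/p^{n+2}.
\]
For $u\ge s+1$, monotonicity gives $N_uN_{w+s}\le N_{u+w-1}$. Hence, if $w_1$ is
the largest of the positive integers $w_i$ with sum $W$,
\begin{equation}\label{product}
N_{w_1}N_{w_2+s}\cdots N_{w_J+s}\le N_{W-J+1}.
\end{equation}
(If $w_1\le s$, the left side is $1$.) We say that $f$ is \emph{dominated} if
$|f|_1\le\eps a$ and $\|f\|_p\le\eps T_p$ for all even $p$ with $2\le p\le Q$.

\begin{lemma}\label{dom}
In this lemma all subscripts of $N$ are at most $Q$.

\textup{(i)} If $f$ is dominated, then for $w\ge1$
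\[
\|f\|_w\le C\eps T_w,\qquad |f|_w\le C\eps\,a^ww!\,N_{w+s}/w^2 .
\]

\textup{(ii)} Let $u$ be an admissible sum, and let $H$ and the marked symbols
be dominated. There is a constant $C_1$ such that, with
$\Omega_J=(C_1W/J)^{C_1J}$,
\begin{equation}\label{uJ}
\|u^{(J)}\|_W\le W!\,\Omega_J\eps^JN_{W-J+1},\qquad
|u^{(J)}|_W\le a^WW!\,\Omega_J\eps^JN_{W+s-J+1}.
\end{equation}
Consequently,
\begin{equation}\label{uall}
\|u\|_W\le\delta e^{\delta W}W!\,N_W,\qquad
|u|_W\le\delta e^{\delta W}a^WW!\,N_{W+s}.
\end{equation}
\end{lemma}

\begin{proof}
On a ball of radius $1/(wa)$, both $a^w$ and the norms on tensors of order at
most $w+s+2$ vary by bounded factors. For odd $w\ge3$, use on such balls the
$L^2$ inequality $\|\nabla F\|\le C(\sigma\|\nabla^2F\|+\sigma^{-1}\|F\|)$ with
$\sigma=1/(wa\nu_w)$. Summing over a covering with bounded overlap, we get
\[
\|f\|_w\le C\big(\|f\|_{w+1}/(w\nu_w)+w\nu_w\|f\|_{w-1}\big)\le C\eps T_w,
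\]
since $\nu_{w+1}=\nu_w$. The Sobolev inequality on the same balls gives
$|f|_w\le Ca^w\sum_{l\le s}w^{n-l}\|f\|_{w+l}$. The constants in both
inequalities are the same for all Hilbert space valued functions. This proves
(i).

Insert (i) in \eqref{eqcount} and use \eqref{product}. For the first estimate
in \eqref{uJ}, take the factor of largest weight in $L^2$ and the others
pointwise. The number of compositions and the number of components of a given
weight are absorbed in $C_1$. Finally, $(x/J)^J\le e^x$ gives
$\Omega_J\eps^{J/2}\le e^{\delta W}$, and \eqref{uall} follows.
\end{proof}

\begin{lemma}\label{convert}
Let $F_k$ be continuous on $\bar B$, let $b>0$ and $0<\eta\le1$, and suppose that
\[
\limsup_k\big(\|F_k\|_{L^2(B)}/((2k)!\,M_k)\big)^{1/2k}<\eta b .
\]
If $\Lambda$ is large, depending on $\eps$, then
$\|a^{-2k}F_k\|\le\eps\eta^{2k}T_{2k}$ for $2\le2k\le Q$, for every
$A\ge b\Lambda$ and every scale with $\nu_{2k}\ge\mu_k/\Lambda$.
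\end{lemma}

\begin{proof}
For $k\le n$ the left side is $O(\Lambda^{-2k})$. For $k>n$ it is at most
$C(b\Lambda)^{n-2k}\|F_k\|_{L^2(B)}$, while
$\Lambda^{2k}N_{2k}\ge M_k(\Lambda/\mu_n)^{2n}$. So the ratio of the two sides
is $O(\Lambda^{-n}/\eps)$, uniformly in $k$.
\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{upper}
The types of $Z$, $e_\hbar$ and $e_\hbar^{-1}$ are at most $\tau(H)$. The types
of $f_1f_2$, $f_1\bullet f_2$ and $f_1\star f_2$ are at most
$\max(\tau(f_1),\tau(f_2),\tau(H))$.
\end{theorem}

\begin{proof}
Let $b$ exceed the types of the data. Take $Q=\infty$, $A=b\Lambda$ and
$\nu_{2k}=\max(1,\mu_k/\Lambda)$. For large $\Lambda$ the data are dominated, by
Lemma~\ref{convert}. Up to a constant term, $Z$ and $e_\hbar^{\pm1}$ are
admissible sums. Separate from the Taylor series of $f_1$ and $f_2$ their
bounded terms of weight $0$. Then $f_1f_2$ and, by Lemma~\ref{wick},
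$f_1\bullet f_2$ become combinations of a constant and of admissible sums, with
bounded coefficients.

Apply \eqref{uall} on $B'$, where $a=b\Lambda$. Since $\mu_k\to\infty$, the ratio
$\Lambda^{2k}N_{2k}/M_k$ is eventually constant. So the type on $B'$ is at most
$be^\delta$. Let $\eps\to0$. The statement for $\star$ follows from its
definition.
\end{proof}

\section{The lower bound}

\subsection{Choice of the scale}
Let $u$ be $Z$ or $e_\hbar$, let $\lambda=\log u$, and suppose that
$\tau_0(u)<b$. Fix $\eta<1$ with $\eta^2\ge1/2$ and $\tau_0(u)<\eta b$. Fix also
$c>0$ with
\begin{equation}\label{c}
1/(8c)\ge C_1+n+3 .
\end{equation}
The remaining parameters are chosen in this order: $\eps$ small, an order $q_0$
large, $\Lambda$ large. The number $Q\ge6s$ is finite and even, and
$A\ge b\Lambda$.

We smooth the jumps of $\mu_k$, in the manner of Borel's growth lemma. Put
\[
\bar\alpha_k=\begin{cases}(\eps\min(1,\Lambda/\mu_k))^c,&2k\le Q,\\
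0,&2k>Q,\end{cases}
\qquad \alpha_k=\min_{l\ge k}\big(\bar\alpha_l+\log(l/k)\big),
\]
and
\[
\vt_p=\alpha_{\lceil p/2\rceil},\qquad \theta_p=\vt_p^{1/c},\qquad
\nu_p=\eps/\theta_p\quad(p\le Q).
\]
The sequence $\vt_p$ is nonincreasing, is at most $\eps^c$, and is positive
exactly for $p\le Q$. It satisfies
\begin{equation}\label{lip}
\vt_p\le\vt_{p'}+(p'-p+1)/p\qquad(p\le p').
\end{equation}
For $\Lambda\ge\mu_{3s}$ the $\nu_p$ form a scale, and
$\nu_{2k}\ge\mu_k/\Lambda$. Each $\nu_p$ is independent of $Q$ when $Q$ is large.

\begin{lemma}\label{cost}
The scale obtained in the limit $Q\to\infty$ satisfies
$\Lambda^{2k}N_{2k}\le e^{o(k)}M_k$.
\end{lemma}

\begin{proof}
We need $\sum_{i\le k}\log(\bar\alpha_i/\alpha_i)=o(k)$. If
$\alpha_i<\bar\alpha_i$ and $i\le k$, then
$\alpha_i=\alpha_{i+1}+\log(1+1/i)\ge\alpha_{i+1}+1/(2k)$. List such indices in
$[i_0,k]$ in decreasing order. The $t$-th one has $\alpha_i\ge t/(2k)$, so there
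are at most $2k\bar\alpha_{i_0}$ of them. They contribute at most
\[
\sum_{t\le2k\bar\alpha_{i_0}}\log(2k/t)\le
2k\bar\alpha_{i_0}\big(1+\log(1/\bar\alpha_{i_0})\big),
\]
and $\bar\alpha_{i_0}\to0$ as $i_0\to\infty$.
\end{proof}

Our aim is the following improvement of domination.

\begin{proposition}\label{improve}
If $H$ is dominated, then $\|H\|_q\le C\eps^{3/2}T_q$ for all even $q$ with
$2\le q\le Q$.
\end{proposition}

For $q<q_0$ this holds once $\Lambda$ is large. Until the end of the proof we
assume that $H$ is dominated, fix an even $q\in[q_0,Q]$, and write $\vt=\vt_q$.

\begin{lemma}\label{log}
For $2r\le Q$ we have $r!\,\|a^{-2r}\lambda_r\|\le C\eta^r(2r)!\,N_{2r}$.
\end{lemma}

\begin{proof}
The function $\lambda_r$ is a sum of products $u_{r_1}\cdots u_{r_j}$ over the
compositions of $r$, with coefficients of modulus at most $1$. Let $r_1$ be the
largest part. Estimate $u_{r_1}$ by Lemma~\ref{convert}, and the other factors
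pointwise by \eqref{uall}. Since $\binom{v+r_i}{r_i}\ge2^{r_i}$ for $v\ge r_i$,
\[
\prod\frac{(2r_i)!}{r_i!}\le4^rr!\,2^{-(r-r_1)}
\le(2r+1)\frac{(2r)!}{r!}\,\eta^{2(r-r_1)} .
\]
Use \eqref{product} and sum over compositions. This bounds the left side by
$(2r+1)e^{\delta r}\eta^{2r}(2r)!\,N_{2r}$.
\end{proof}

\begin{lemma}\label{many}
Let $q/2\le W\le q$ and $W\le W'\le\min(2q,Q)$, and let $\vt_{W'}\le2\vt$. If
$\max(2,q\vt^4)\le J\le W$, then
\[
\Omega_J\eps^JN_{W'-J+1}\le Cq^{2C_1}2^{-J}\theta_{W'}N_{W'} .
\]
\end{lemma}

\begin{proof}
We have
$\eps^JN_{W'-J+1}=\eps N_{W'}\theta_{W'}\prod_{i=1}^{J-2}\theta_{W'-i}$. For
$i\le J$,
\[
\vt_{W'-i}\le2\vt+4J/W'\le C(J/q)^{1/4}.
\]
This follows from \eqref{lip} if $i\le W'/2$, and is trivial otherwise. Since
also $\theta_{W'-i}\le\eps$, we get
$\theta_{W'-i}\le C\eps^{1/2}(J/q)^{1/(8c)}$. By \eqref{c},
$(C_1W/J)^{C_1}\theta_{W'-i}\le1/2$. Apply this $J-2$ times.
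\end{proof}

\subsection{Laplacians of the volume form}
Consider the tensors $V=\del^i\delb^j\Delta^lg$. At each point, $\Delta$ is the
constant coefficient Laplacian of the unit coordinates at that point. We may
take for $g$ the determinant in the original coordinates, since this only
changes $V$ by a bounded factor. We call $W=i+j+2l$ the \emph{weight} of $V$
and $\max(i,j)$ its \emph{index}. Put
\[
Y^0_W=\max_{i+j\le1}\frac{\|a^{-W}V\|}{W!\,N_W}.
\]
We show that these numbers are small. There are two cases.

\begin{lemma}\label{fast}
If $\vt<q^{-1/4}$, then $Y^0_q\le C\eta^{q/2}+Cq^{2C_1}\theta_q$.
\end{lemma}

\begin{proof}
Let $q=2k$. By Lemma~\ref{graphs}(i), the expressions $\Delta^kg$ and
$\pm\frac{k+1}k\,k!\,\lambda_k$ have the same linear part. Both
$e^{\hbar\Delta}g-1$ and $\lambda$ are admissible sums. Their parts with
$J\ge2$ are estimated by \eqref{uJ} and Lemma~\ref{many}, and $\lambda_k$ by
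Lemma~\ref{log}.
\end{proof}

\begin{lemma}\label{slow}
Let $\vt\ge q^{-1/4}$ and $m=\lceil q\vt^2\rceil$. Then
$Y^0_W\le q^C2^{-m}$ for $q-m\le W\le q$.
\end{lemma}

\begin{proof}
We have $\sqrt q\le m\le2q\vt^2\le\delta q$. By \eqref{lip},
\begin{equation}\label{window}
\vt/2\le\vt_p\le2\vt\qquad(|p-q|\le2m).
\end{equation}
So $q'=q+2m$ is at most $Q$, and $\nu_{q'}\le(2/\vt)^{1/c}$. It follows that
$\nu_{q'}\le q^C$ and $\nu_{q'}^m\le e^{\delta q}$. Put
$\varrho=N_{q'}^{1/(q'-s)}$. Since $\log N_{w+s}$ is convex in $w$ and vanishes
at $w=0$,
\[
N_{w+s}\le\varrho^w\quad(0\le w\le q'-s),\qquad
\varrho^W\le N_{q'}\le e^{\delta q}N_W .
\]
Fix a point $z$ and put $t=a(z)\varrho$. By Lemma~\ref{dom},
\begin{equation}\label{apriori}
|H|_w,\ |\lambda|_w\le\delta e^{\delta w}w!\,t^w\qquad(1\le w\le q'-s).
\end{equation}
This also holds on $B(z,1/a(z))$, where $a$ varies by a factor $1+O(\eps)$.

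\emph{Step 1: the vertices $\lambda_r$.} We claim that if $w=2r+p$ and
$w+p/3\le q+m$, then
\begin{equation}\label{interp}
r!\,|D^p\lambda_r|\le C^{p+1}\eta^{r/6}e^{\delta w}w!\,t^w .
\end{equation}
For $2r<s$ this follows from \eqref{apriori}. Otherwise put
\[
\ell=\lceil p/3\rceil+n,\qquad \xi=\eta^{r/(2p+2n)},\qquad
\sigma=\frac{\xi(p+1)}{(w+1)t}.
\]
The coefficients of a polynomial of degree less than $p+\ell$ are at most
$C^{p+1}$ times its quadratic mean on the unit ball. So Taylor's formula on
$B(z,\sigma)$ gives
\[
|D^p\lambda_r(z)|\le C^{p+1}p!\,\sigma^{-p}\Big(\mathfrak m+
\frac{\sigma^{p+\ell}}{(p+\ell)!}\sup|D^{p+\ell}\lambda_r|\Big),
\]
where $\mathfrak m$ is the quadratic mean of $\lambda_r$ on this ball. By
Lemma~\ref{log} and $N_{2r}\le\varrho^{2r-s}$,
\[
r!\,\mathfrak m\le C\xi^{-n}(w+1)^n\eta^re^{\delta w}(2r)!\,t^{2r}.
\]
As $(w+1)^p(2r)!\le C^pw!$, the first term contributes at most
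\[
C^{p+1}(w+1)^n\eta^{r/2}e^{\delta w}w!\,t^w/r! .
\]
By \eqref{apriori}, the second contributes at most
$C^{p+1}\xi^\ell e^{\delta w}w!\,t^w/r!$, and $\xi^\ell\le\eta^{r/6}$. This proves
\eqref{interp}.

Take a weighted geometric mean of \eqref{apriori} and \eqref{interp}, giving
\eqref{interp} a small fixed weight. We obtain $\kappa\in[2^{-1/2},1)$,
independent of $\eps$, such that in the same range
\begin{equation}\label{vertex}
r!\,|D^p\lambda_r|\le2^{p/4}\kappa^r\,\delta e^{\delta w}w!\,t^w .
\end{equation}

\emph{Step 2: acyclic graphs.} Consider an acyclic graph of weight $W$ with
$p'\le2m+1$ legs. A vertex of weight $w$ has at most $3w$ half-edges, and there
are no loops. So a vertex with $p$ half-edges and weight $w$ satisfies
$p\le p'+3(W-w)$. Hence \eqref{vertex} applies to all marked vertices. By
Lemma~\ref{graphs}(ii) and Lemma~\ref{count}, with
$x_w=\delta e^{\delta w}t^w$, we get
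\begin{equation}\label{Gsmall}
k!\,|D^{p'}G_k(0)|\le2^{p'}\kappa^ke^{\delta q}a^WW!\,N_W
\qquad(2k+p'=W,\ p'\le2m+1),
\end{equation}
where $G_k$ is the coefficient of $\hbar^k$ in $G$.

\emph{Step 3: a finite difference.} Write $W=2K+p$ with $p\in\{0,1\}$, and put
$g_j=g(-\psi)^j/j!$. By the definition of $G$,
\[
\Delta^iG_{K-i}=\sum_{j\ge0}\frac{\Delta^{K+j}g_j}{(K+j-i)!}\qquad(0\le i\le m).
\]
The polynomial $\pi(j)=\binom{m-j}m$ equals $1$ at $j=0$, vanishes at
$j=1,\dots,m$, and satisfies $|\pi(j)|\le2^j$. Newton's formula in the variable
$K+j$ gives
\[
\pi(j)=\sum_{i=0}^mc_i\,\frac{(K+j)!}{(K+j-i)!},\qquad
c_i=\frac{(-1)^i}{i!}\binom{K+m-i}{m-i}.
\]
Therefore
\begin{equation}\label{difference}
\Delta^Kg=K!\sum_{i=0}^mc_i\Delta^iG_{K-i}
-K!\sum_{j>m}\pi(j)\frac{\Delta^{K+j}g_j}{(K+j)!}.
\end{equation}
Apply $D^p$ and evaluate at $0$. By \eqref{Gsmall}, the first sum is at most
\[
\binom{K+m}m\sum_{i\le m}\binom Ki\,C^m\kappa^Ke^{\delta q}\,a^WW!\,N_W .
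\]
Since $m\le\delta q$, this is at most $2^{-m}a^WW!\,N_W$. The second sum is $K!$
times the coefficient of $\hbar^K$ in an admissible sum whose terms all have
more than $m$ factors. By \eqref{uJ} and Lemma~\ref{many} with $W'=W+s$, it is
at most $q^C2^{-m}a^WW!\,N_{W+s}$. Finally, $N_{W+s}\le q^CN_W$.
\end{proof}

\subsection{From the volume form to the metric}
For $0<\beta\le1$ put
\[
Y_W=\max_V\,(1+\beta)^{-\operatorname{index}V}\,
\frac{\|a^{-W}V\|}{W!\,N_W},
\]
where $V$ runs over all the tensors of weight $W$ introduced above. Let $X_W$ be
the maximum of $\|a^{-W}\del^i\delb^j\Delta\Phi\|$ over $i+j=W$. The next lemma
is proved in the Appendix.

\begin{lemma}\label{energy}
For $1/\eps\le W\le Q$,
\begin{gather}
Y_W\le\max\big(Y_W^0,\ C\theta_W\beta^{-1}Y_{W-1}\big),\label{chain}\\
\|H\|_W^2\le X_W^2+C\eps W\|H\|_{W-1}\|H\|_W.\label{MA}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{improve}]
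In unit coordinates, $g=1+\tr(H-I)+\mathcal R$, where $\mathcal R$ is a
polynomial in $H-I$ with terms of degrees $2,\dots,n$. Differentiate
$\mathcal R$ by the Leibniz rule $W$ times. Take the factor of largest weight,
which is at least $W/n$, in $L^2$, and the other factors pointwise. Since
$\sum w^{-2}<\infty$, Lemma~\ref{dom}(i) and \eqref{product} bound each component
of the result by $C\eps^2T_W$. Hence, for $W\le Q$,
\begin{equation}\label{gX}
X_W\le C\|g\|_W+C\eps^2T_W,\qquad \|g\|_W\le C\eps T_W,\qquad Y_W\le CW^n .
\end{equation}

If $\vt<q^{-1/4}$, take $\beta=1/q$. By \eqref{chain} and Lemma~\ref{fast},
\[
\frac{\|g\|_q}{q!\,N_q}\le CY_q\le C\eta^{q/2}+Cq^{2C_1+n+1}\theta_q,
\qquad\theta_q\le q^{-1/(4c)} .
\]
If $\vt\ge q^{-1/4}$, take $\beta=m/(2q)\ge\vt^2/2$. By \eqref{window},
$C\theta_W/\beta\le1/2$ for $q-m\le W\le q$. Applying \eqref{chain} $m$ times
and using Lemma~\ref{slow}, we get
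\[
\frac{\|g\|_q}{q!\,N_q}\le e^{m/2}Y_q\le q^Ce^{m/2}2^{-m},\qquad m\ge\sqrt q .
\]
In both cases $\|g\|_q\le\eps^2T_q$ when $q_0$ is large, in the first case
because of \eqref{c}. So $X_q\le C\eps^2T_q$ by \eqref{gX}. As
$q\|H\|_{q-1}\le C\eps T_q$, inequality \eqref{MA} gives
$\|H\|_q^2\le C\eps^3T_q^2$.
\end{proof}

\subsection{The exact rate}

\begin{theorem}\label{main}
For every smooth K\"ahler metric and every weight sequence,
\[
\tau_0(1\bullet1)=\tau(1\bullet1)=\tau_0(e_\hbar)=\tau(e_\hbar)=\tau(H).
\]
The symbols of type at most $b$ form an algebra under $\bullet$ if and only if
$b\ge\tau(H)$. In that case this algebra contains $e_\hbar^{\pm1}$ and is also
closed under $\star$.
\end{theorem}

\begin{proof}
In view of Theorem~\ref{upper}, for the equalities it suffices to show that
$\tau_0(u)<b$ implies $\tau(H)\le b$. Fix $Q$. Only finitely many orders are
involved, so $H$ is dominated for large $A$. Replacing $A$ by a number between
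$(1-1/Q)A$ and $A$ multiplies each $\|H\|_q$, $q\le Q$, by at most $C$. By
Proposition~\ref{improve}, such a replacement preserves domination, provided
that $\eps$ is small and $A$ stays at least $b\Lambda$. After finitely many steps
we reach $A=b\Lambda$.

Now let $Q\to\infty$. On $B'$ we have $a=b\Lambda$, so Lemma~\ref{cost} gives
\[
\|\,|H|_{2k}\|_{L^2(B')}\le e^{o(k)}b^{2k}(2k)!\,M_k .
\]
Every compact subset of $U$ is covered by finitely many such balls $B'$. This
proves the equalities. The remaining statements follow from them and from
Theorem~\ref{upper}, since the symbol $1$ has type $0$.
\end{proof}

The series $Z$ and $e_\hbar$ are globally defined. Hence $\tau(H)$ does not
depend on the coordinates, and the equalities hold on any K\"ahler manifold. In
Gevrey classes they identify the constant left open in \cite{XX}.

\begin{corollary}\label{gevrey}
Let $\gamma>1$, and let $u$ be $1\bullet1$ or $e_\hbar$. Then
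\[
\sup_K\limsup_{k\to\infty}\Big(\frac{\sup_K|u_k|}{k!^{2\gamma-1}}\Big)^{1/k}
=4^\gamma\Big(\sup_K\limsup_{p\to\infty}
\Big(\frac{\sup_K|D^pH|}{p!^{\gamma}}\Big)^{1/p}\Big)^2 .
\]
\end{corollary}

\begin{proof}
Take $M_k=(2k)!^{\gamma-1}$ and the scale used for Theorem~\ref{upper}. Then
$\Lambda^wN_{w+s}\le e^{o(w)}w!^{\gamma-1}$. By Lemmas~\ref{convert} and
\ref{dom}(i), the use of uniform norms and of odd weights does not increase the
type $\tau$. Apply Theorem~\ref{main} and
$(2k)!^\gamma/k!=e^{o(k)}4^{\gamma k}k!^{2\gamma-1}$.
\end{proof}

\begin{corollary}
Let $X$ be a compact K\"ahler manifold whose metric is smooth but not
real-analytic. Cover $X$ by the interiors of finitely many closed coordinate
balls $K_\alpha$, and put
\[
m_k=\max_\alpha\|\,|H|_{2k}\|_{L^2(K_\alpha)}/(2k)! .
\]
There are weight sequences with $M_k\ge m_k$ for $k\ge1$ and with equality for
infinitely many $k$. For each of them, and for $u=1\bullet1$ or $u=e_\hbar$,
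\[
\limsup_{k\to\infty}\Big(\frac{k!\,\|u_k\|_{L^2(X)}}{(2k)!\,M_k}\Big)^{1/2k}=1 .
\]
\end{corollary}

\begin{proof}
The sequence $m_k^{1/k}$ is unbounded, since otherwise the Sobolev inequality
would make $H$ analytic. Start with $k_0=0$ and $\beta_0=0$. Let $k_{i+1}$ be the
first $k>k_i$ with $m_k\ge M_{k_i}(\beta_i+1)^{k-k_i}$. Continue $M$ as a
geometric progression up to $M_{k_{i+1}}=m_{k_{i+1}}$, and call its ratio
$\beta_{i+1}$. This gives a sequence of the required kind.

For any such sequence, $\tau(H)\le1$ in the interior of every $K_\alpha$, and
$\tau(H)\ge1$ in a neighborhood of one of them. Apply Theorem~\ref{main}.
\end{proof}

\begin{remark}\label{analytic}
Corollary~\ref{gevrey} fails for $\gamma=1$. For $\Phi=|z|^2+|z|^4$ on $\CC$ the
right side vanishes. On the other hand, the substitution $x=|v|^2+|v|^4$ gives
\[
Z(0)=\frac1\hbar\int_0^\infty e^{-x/\hbar}\big(2-(1+4x)^{-1/2}\big)\,dx ,
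\]
so $|Z_k(0)|=(2k)!/k!$. Here the divergence comes from the number of graphs, and
not from the derivatives of the metric. The exact constant for real-analytic
metrics is not addressed by our method.
\end{remark}

\begin{remark}
The products of \cite{RT} are also defined for indefinite metrics, but the lower
bound needs positivity. Take $\Phi=z_1\bar z_2+z_2\bar z_1+F(z_1,\bar z_1)$ with
an arbitrary smooth real $F$. Then $\det H$ is constant, and the entry of
$H^{-1}$ with indices $1,\bar1$ is zero. So all vacuum diagrams vanish, and
$Z=e_\hbar=1$.
\end{remark}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{energy}]
For the flat metric and a tensor valued function $F$,
\begin{align*}
|\del F|^2-|\delb F|^2&=\sum_\alpha\Big(\del_\alpha\langle F,\del_\alpha F\rangle
-\delb_\alpha\langle F,\delb_\alpha F\rangle\Big),\\
|\del\delb F|^2-|\Delta F|^2&=\sum_\alpha\del_\alpha\Big(\sum_{\alpha'}
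\langle\delb_{\alpha'}F,\del_\alpha\delb_{\alpha'}F\rangle
-\langle\delb_\alpha F,\Delta F\rangle\Big).
\end{align*}
Let $V=\del^i\delb^j\Delta^lg$ have weight $W$, with $i+j\ge2$. If $|i-j|\ge2$,
change one derivative of the more numerous kind into one of the other kind.
Otherwise replace one pair $\del\delb$ by $\Delta$. The resulting tensor $V^-$
has the same weight, and its index is smaller by one.

Write the corresponding identity in the original coordinates, making all
contractions with $H^{-1}(z)$. It expresses $|V|^2-|V^-|^2$ as the divergence of
a vector field, up to terms in which one of the $W$ factors $H^{-1}$ is
differentiated. The vector field is bounded by $C|V'||V''|$, and these terms by
$CW|H|_1|V'||V''|$. Here $V'$ and $V''$ range over a bounded number of tensors
of weights $W-1$ and $W$, whose indices exceed that of $V$ by at most $2$.
Indeed, differentiating a factor $H^{-1}$ inside $\Delta^l$ only undoes one
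trace.

Multiply by $\rho_xa^{-2W}$ and integrate over $B$. This function vanishes on
$\del B$, and its logarithmic gradient is at most $Ca(1+\eps W)\le C\eps Wa$.
Also $|H|_1\le\eps a$. Taking the supremum over $x$, we obtain
\[
\|a^{-W}V\|^2\le\|a^{-W}V^-\|^2
+C\eps W\max\|a^{1-W}V'\|\,\|a^{-W}V''\| .
\]
Apply this to a tensor $V$ realizing $Y_W$. If it has $i+j\le1$, then
$Y_W\le Y_W^0$. Otherwise
\[
Y_W^2\le(1+\beta)^{-2}Y_W^2+C(\eps/\nu_W)\,Y_{W-1}Y_W ,
\]
which gives \eqref{chain}.

For \eqref{MA}, apply the second identity in the same way to
$F=\del^i\delb^j\Phi$ with $i+j=W$. Since $\Phi$ is real, we may assume that
$i\ge1$. Then $\delb F$ and $\del\delb F$ are components of $H$ of weights $W-1$
and $W$, and $\|a^{-W}\Delta F\|\le X_W$.
\end{proof}

\end{document}
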